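# Two-stage sampled learning with arbitrary kernels on distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In distribution regression one learns from $l$ labelled probability measures, each seen only through a bag of $N$ samples. Existing guarantees give sufficient conditions for particular kernels and algorithms. We treat every bounded measurable kernel on distributions and every algorithm. We prove that uniformly consistent regression is possible if and only if the kernel is a uniform limit of set kernels on tuples. In that case ridge regression on the empirical measures is consistent however $l$ and $N$ tend to infinity. The Hellinger, total variation and Jensen–Shannon kernels on infinite domains fail this criterion. We bound the minimax excess risk from below by a polynomial approximation modulus of the kernel, and attain this bound after a polynomial increase in the data. In particular, if any algorithm has excess risk $\epsilon$ with $l$ bags of size $N$, then ridge regression has excess risk $O(\epsilon)$ with $l$ bags of size $N^2\min(N,\log l)/\epsilon$, and this size cannot be improved. For the Hellinger kernel on $m$ letters we determine the minimax rate, $\sqrt{m/(N\log l)}$.

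## 1 INTRODUCTION

We study regression on distributions under two-stage sampling [1, 2]. Pairs $(x_i,y_i)_{i=1}^l$ are drawn independently from a meta distribution $\mathcal M$, where $x_i$ is a probability measure and $y_i$ is a real label. The learner sees $y_i$ and a bag of $N$ independent draws from $x_i$. For instance, $x_i$ may describe the population of a district, the bag may be a survey, and $y_i$ may be an election result.

A kernel method starts from a similarity measure $K(x,x')$ between distributions, and competes with the best function in a ball of the associated reproducing kernel Hilbert space (RKHS). If the $x_i$ are observed exactly, every bounded kernel gives an excess risk of at most $O(l^{-1/2})$, uniformly in $\mathcal M$. With bags, the kernel itself has to be estimated. We have two aims:

1. to characterize the kernels for which some algorithm still has uniformly vanishing excess risk;
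2. to find how large the bags must be, and how much any algorithm can gain over ridge regression.

In short:

> **Which kernels on distributions can be learned from bags, and with how much data?**

**Review of guarantees for learning on distributions:** Póczos et al. [2] proved consistency of a smoother applied to density estimates. Szabó, Gretton, Póczos and Sriperumbudur [1] proved consistency of ridge regression for kernels that are Hölder continuous functions of a mean embedding, including the set kernel [3, 4]. They asked for lower bounds and optimal rates. They also left open the behaviour of kernels built from divergences and Hilbertian metrics, such as those of [12, 13, 14].

Later work gave bag sizes that suffice for the one-stage rates of [7]: see [5, 6], and the improved analysis of Bachoc et al. [9]. The theory now covers optimal transport kernels [8, 9], and general embeddings and losses [10, 11]. These results assume that the embedding can be estimated from a bag. We are not aware of an earlier necessary and sufficient condition, or of minimax bounds that hold for every kernel.

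Our **contribution** is such a condition and such bounds. The condition is a converse to [1]: set kernels, applied to tuples of observations, are up to uniform approximation the only kernels that can be learned from bags. The bounds show that plain ridge regression is optimal for every kernel up to a polynomial change of the bag size, and we determine that polynomial. The characterization extends to hypothesis classes that do not come from kernels.

Several ideas are taken from other settings. The duality between two-point lower bounds and bias–variance programs is known for a single functional [15, 16]. Logarithmic gains from polynomial approximation are known in entropy estimation [17, 18, 19]. The device of viewing an expectation as a polynomial in $1/n$ appears in Zhandry's cubic bound for small-range distributions [20]; see also [21]. Lemma 2 refines the cubic bound by taking the size of the estimator into account, and has a counterpart for quantum algorithms of bounded depth [22]. Our sharpness example imitates the collision algorithm of [23]. We also use offset Rademacher averages [24] and selection by pairwise tests [25].

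## 2 DISTRIBUTION REGRESSION WITH A GENERAL KERNEL

**Notation:** Let $\mathscr X$ be a measurable space. Let $\mathscr P$ be the set of probability measures on it, with the $\sigma$-algebra generated by the maps $x\mapsto x(B)$. We write $\hat x_n$ for the empirical measure of $n$ independent draws from $x$. For a kernel $K$ on $\mathscr P$, let $\mathscr H$ be its RKHS, $\mathscr F$ the unit ball of $\mathscr H$, and $\Phi(x)=K(\cdot,x)$.

A bounded measurable $\psi:\mathscr X^N\to\mathbb R$ defines a *polynomial of order $N$*,
$$p_\psi(x)=\int\psi\,dx^{\otimes N}.$$
A bounded measurable kernel $k$ on $\mathscr X^j$ defines a *set kernel on tuples*,
$$(x,x')\mapsto\iint k\,dx^{\otimes j}\,dx'^{\otimes j}.$$
The case $j=1$ is the classical set kernel. We write $T_j$ for the Chebyshev polynomials; the absolute values of the coefficients of $T_j$ sum to at most $3^j$. The letters $c,C$ denote positive universal constants, which may change from line to line.

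**The learning problem:** For $\mathcal M$ on $\mathscr P\times[-1,1]$, let $\mathcal E[h]=\mathbb E(h(x)-y)^2$. By weak compactness, $\mathcal E$ has a minimizer $f^*$ in $\mathscr F$. By convexity,
$$\mathcal E[f]-\mathcal E[f^*]\ge\mathbb E(f(x)-f^*(x))^2\qquad(f\in\mathscr F).\tag{1}$$

An algorithm maps $l$ labelled bags of size $N$, measurably and possibly at random, to a function $\hat h:\mathscr P\to\mathbb R$. This function need not lie in $\mathscr H$. The minimax excess risk is
$$R(l,N)=\inf_{\hat h}\sup_{\mathcal M}\big(\mathbb E\,\mathcal E[\hat h]-\mathcal E[f^*]\big).$$
We write $R_{\rm ws}(l,N)$ when the supremum is restricted to *well-specified* $\mathcal M$, those with $\mathbb E[y|x]\in\mathscr F$.

Let $\hat x^{(i)}$ be the empirical measure of the $i$th bag. Ridge regression is
$$\boxed{\ \hat f(t)=[y_1,\dots,y_l](\mathbf K+l\lambda\mathbf I)^{-1}\mathbf k,\qquad\mathbf K=[K(\hat x^{(i)},\hat x^{(j)})],\quad\mathbf k=[K(\hat x^{(i)},t)].\ }$$
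We take the smallest $\lambda\ge0$ with $\|\hat f\|_{\mathscr H}\le1$, using the pseudoinverse at $\lambda=0$. Then $\hat f$ minimizes $\sum_i(f(\hat x^{(i)})-y_i)^2$ over $\mathscr F$. Its worst-case expected excess risk is $R_{\rm ridge}(l,N)$.

**Remarks:**

1. As in [1], the risk is evaluated at the exact test distribution. Our lower bounds also apply to predictors that see only a test bag, because averaging over that bag can only lower the risk.
2. All risks are distribution-free. We assume neither smooth input densities nor any eigenvalue decay.

## 3 ASSUMPTIONS AND COMPLEXITY MEASURES

We assume only the following:

- Singletons of $\mathscr X$ are measurable.
- $K$ is jointly measurable and positive definite, and is normalized so that $\sup_xK(x,x)=1$.

The results are stated in terms of four quantities.

- The *one-stage rate* is
$$\rho(l)=\min_{k\ge1}\Big(\frac kl+\frac{d_k^2}{k}\Big),\qquad d_k=\inf_{\dim E\le k}\ \sup_x\ \mathrm{dist}(\Phi(x),E),$$
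where $E$ ranges over subspaces of $\mathscr H$. We always have $1/l\le\rho(l)\le3/\sqrt l$.

- The *approximation modulus* $\Delta(l,N)$ is the infimum of the $\epsilon>0$ with the following property. For every $f\in\mathscr F$ and every probability measure $\pi$ on $\mathscr P$, there is a measurable $\psi:\mathscr X^N\to[-l,l]$ such that
$$|f-p_\psi|\le\epsilon+f^2\qquad\pi\text{-almost surely}.\tag{2}$$
The choice $\psi=0$ shows that $\Delta\le1/4$.

- The *plug-in bias* is $\beta_n=\sup_{f\in\mathscr F}\sup_x|\mathbb Ef(\hat x_n)-f(x)|$. With $\hat x_n'$ an independent copy of $\hat x_n$, the reproducing property gives
$$\beta_n^2=\sup_x\big[K(x,x)-2\,\mathbb EK(x,\hat x_n)+\mathbb EK(\hat x_n,\hat x_n')\big].\tag{3}$$

- The *resolution* $J(l)$ is the smallest size of the range of a measurable map $Q:\mathscr X\to\mathscr X$ with $\sup_x\|\Phi(x)-\Phi(Qx)\|\le1/l$. Here $Qx$ is the image measure.

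**Discussion:** The modulus concerns one function at a time. It measures the least bias of an estimator that uses one bag and is bounded by $l$. The allowance $f^2$ in (2) reflects the curvature of the squared loss.

The resolution appears only in part (ii) of the main theorem. It is at most $|\mathscr X|$, and it is finite for every weakly continuous kernel over a compact metric space. If $\mathscr X=[0,1]^d$ and $\Phi$ is Hölder continuous for the 1-Wasserstein distance, rounding to a grid gives $\log J(l)=O(d\log(edl))$.

## 4 MINIMAX BOUNDS, CONSISTENCY, CONVERGENCE RATE

The analysis links learning to approximation in both directions. A good algorithm forces every $f\in\mathscr F$ to be close to a polynomial. Conversely, such polynomials can be used to compare candidate functions, and their existence alone controls the error of replacing $x$ by $\hat x_n$.

**Main theorem (minimax bounds for every kernel).** For all $l,N,n\ge1$:

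(i) Every algorithm is subject to the lower bound
$$R(l,N)\ge c\,[\rho(l)+\Delta(l,N)].$$

(ii) If $L\ge l^{11}N^3\log(2J(l))$, then
$$R(L,2N)\le C\,[1/l+\Delta(l,N)].$$

(iii) Ridge regression satisfies
$$R_{\rm ridge}(l,n)\le C\Big[\rho(l)+\Delta(l,N)+\frac{N^2\min(N,\log(el))}{n}\Big].$$

The lower bound is thus attained in two ways. Part (ii) doubles the bag size and uses polynomially more bags. Part (iii) keeps the number of bags and makes them polynomially larger.

**Consequence 1 (Characterization of consistency).** The following are equivalent:

(a) $\inf_{l,N}R(l,N)=0$.

(b) $\inf_{l,N}R_{\rm ws}(l,N)=0$.

(c) $\beta_n\to0$.

(d) $K$ is a uniform limit, on $\mathscr P\times\mathscr P$, of set kernels on tuples.

(e) $R_{\rm ridge}(l,N)\to0$ as $\min(l,N)\to\infty$.

Moreover, suppose that $\mathscr X$ is infinite, that $K(x,x)=1$ for all $x$, and that $K(x,x')\to b<1$ whenever the total variation distance between $x$ and $x'$ tends to $1$. Then
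$$R_{\rm ws}(l,N)\ge(1-b)/216\qquad\text{for all }l,N.\tag{4}$$

The Hölder kernels of [1], with exponent $h$, have $\beta_n=O(n^{-h/2})$. Every weakly continuous kernel over a compact metric space also satisfies (c), by uniform continuity.

In contrast, on an infinite standard Borel space, (4) applies to the Hellinger kernel $\int\sqrt{dx\,dx'}$ and the total variation kernel $\int\min(dx,dx')$, both with $b=0$. It applies to the Jensen–Shannon kernel $e^{-\theta\,\mathrm{JS}(x,x')}$ with $b=2^{-\theta}$. No way of estimating these kernels yields a distribution-free guarantee.

**Consequence 2 (Optimality of ridge regression).** For every kernel,
$$R_{\rm ridge}(l,n)\le C\Big[R(l,N)+\frac{N^2\min(N,\log(el))}{n}\Big].$$
The last term is sharp. For all $l,n\ge1$ and $N\ge4$, there is a kernel over $\mathscr X=[0,1]$ with $R(l,N)\le Cl^{-1/4}$ and a meta distribution with the following property. Ridge regression with any number of bags of size $n$, and any $\lambda\ge0$, has excess risk at least
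$$c\min\Big(1,\frac{N^2\min(N,\log(el))}{n}\Big).$$

Parts (i) and (ii) give the exact order of $R$ when the modulus dominates and depends on $l$ only logarithmically, as in the next example.

**Consequence 3 (Convergence rate for the Hellinger kernel).** Let $\mathscr X=\{1,\dots,m\}$ with $m\ge2$, and let $K(x,x')=\sum_j\sqrt{x_jx'_j}$. There is a universal $C_0$ such that, for $(mN)^{C_0}\le l\le e^N$,
$$R(l,N)\asymp\min\Big(1,\sqrt{\frac{m}{N\log l}}\Big),$$
with universal constants.

The characterization also holds without a kernel, which gives a two-stage analogue of [26]. Recall that $\mathscr F$ *$\gamma$-shatters* $x_1,\dots,x_d$ if there are numbers $r_i$ such that for each $\sigma\in\{\pm1\}^d$ some $f\in\mathscr F$ has $\sigma_i(f(x_i)-r_i)\ge\gamma$ for all $i$. The largest such $d$ is $\mathrm{fat}_\gamma(\mathscr F)$.

**Consequence 4 (General hypothesis classes).** Let $\mathscr F$ be a class of measurable functions $\mathscr P\to[-1,1]$ that is closed under multiplication by numbers in $[-1,1]$. Suppose each member is a pointwise limit of a sequence from one countable subclass. Define $R$ and $\beta_n$ as above, with $\inf_{\mathscr F}\mathcal E$ as the benchmark. Then $\inf_{l,N}R(l,N)=0$ if and only if
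$$\mathrm{fat}_\gamma(\mathscr F)<\infty\ \text{ for all }\gamma>0\qquad\text{and}\qquad\beta_n\to0.$$

**Proof of main theorem:** We outline the steps here. Complete proofs of the theorem and its consequences are in the supplementary material.

- **One-stage term (A.1.1).** Least squares on exact inputs has excess risk $O(\rho(l))$. A design of nearly maximal volume gives a matching lower bound.
- **From algorithms to polynomials (A.1.2).** We compare a meta distribution with its label-flipped copy. The dual of this comparison is (2), which gives $\Delta\le R/2$.
- **Polynomials at empirical measures (A.1.3, A.1.4).** A polynomial of order $N$ with $|p_\psi|\le1$ and $|\psi|\le A$ has plug-in bias $O(N^2\min(N,\log(eA))/n)$, on any domain. This controls the bias and variance of $f(\hat x_n)$ for all $f\in\mathscr F$.
- **Upper bounds (A.1.5, A.1.6).** Inequality (1) absorbs the term $f^2$ in (2). This gives (iii), and a tournament over a net of $\mathscr F$ gives (ii).

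## 5 CONCLUSION

We characterized the kernels on distributions that can be learned from bags, and gave minimax bounds for all of them. Ridge regression on empirical measures succeeds whenever any method does, at a polynomial cost in bag size whose worst case we determined.

The bounds are worst-case over all meta distributions, so they complement the rates under source and capacity conditions in [5, 6, 9]. Likewise, (4) does not exclude learning with divergence kernels when the inputs are known to have smooth densities. The estimator in part (ii) is not computationally efficient, and the exponent $11$ is not optimized. We do not know whether the factor $\log(2J(l))$ can be removed.

## A SUPPLEMENTARY MATERIAL

### A.1 Proofs

#### A.1.1 Proof of the One-Stage Bounds

**Lemma 1.** (a) For every $\mathcal M$, least squares over $\mathscr F$ on $l$ exactly observed pairs has expected excess risk at most $C\rho(l)$. (b) $R(l,N)\ge c\rho(l)$.

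*Proof of (a).* For $g\in\mathscr F-f^*$, put $\xi=y-f^*(x)$ and $\ell_g=g^2-2\xi g$. Let $P$ and $P_l$ denote the true and empirical means. The least squares solution $f^*+\hat g$ has $P_l\ell_{\hat g}\le0$, and $P\ell_{\hat g}\ge P\hat g^2$ by (1). Hence
$$P\ell_{\hat g}\le(P-P_l)\big(2\ell_{\hat g}-\hat g^2/2\big)-(P+P_l)\hat g^2/2.$$

The function $2\ell_g-g^2/2$ is $14$-Lipschitz in the value $g(x)\in[-2,2]$. Symmetrize with a ghost sample and independent signs $\sigma_i$. Then apply the contraction principle, which remains valid with an additive term inside the supremum [27]. Writing $u_g=(g(x_i))_{i\le l}$, we get
$$\mathbb E\,P\ell_{\hat g}\le\frac1l\,\mathbb E\sup_g\big[28\langle\sigma,u_g\rangle-|u_g|^2\big].$$
The suprema are measurable, as they depend continuously on the Gram matrix, the labels and the values of $f^*$.

Let $\dim E\le k$, let $\Phi^\perp$ be the component of $\Phi$ orthogonal to $E$, and put $d=\sup_x\|\Phi^\perp(x)\|$. Let $\Pi$ be the orthogonal projection of $\mathbb R^l$ onto $\{u_g:g\in E\}$. Since $\|g\|\le2$, the bracket is at most
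$$196\,|\Pi\sigma|^2+56\,\Big\|\sum_i((I-\Pi)\sigma)_i\,\Phi^\perp(x_i)\Big\|.$$
Its mean over $\sigma$ is at most $196k+56d\sqrt l$. Optimize over $E$ and $k$, using $2d_k/\sqrt l\le k/l+d_k^2/k$.

*Proof of (b).* Let $k\ge1$ be the smallest integer with $d_k^2\le k^2/l$. Then $k\le l$ and $\rho(l)\le2k/l$. Also $d_{k-1}^2\ge k^2/(4l)$, by minimality if $k\ge2$ and by $d_0=1$ if $k=1$.

Choose $x_1,\dots,x_k$ whose Gram matrix $G$ has determinant at least half the supremum of such determinants. Replacing one point can at most double the determinant. So each $\Phi(x_i)$ is at squared distance at least $d_{k-1}^2/2$ from the span of the others. Thus $(G^{-1})_{ii}\le8l/k^2$.

Put $\gamma^2=k/(128l)$ and draw $\sigma\in\{\pm1\}^k$ uniformly. The minimum norm function with $f_\sigma(x_i)=\gamma\sigma_i$ satisfies
$$\mathbb E\|f_\sigma\|^2=\gamma^2\operatorname{tr}G^{-1}\le1/16.$$
Hence $f_\sigma\notin\mathscr F$ with probability at most $1/16$.

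Let $x$ be uniform on the $x_i$, and let $y=\pm1$ have conditional mean $\gamma\sigma_i$. The risk of $h$ is
$$1-\gamma^2+\frac1k\sum_i(h(x_i)-\gamma\sigma_i)^2.$$
Since $0\in\mathscr F$, the benchmark is at most $1-\gamma^2+\gamma^2/16$ on average over $\sigma$.

Even with exact inputs, flipping one $\sigma_i$ changes the law of the sample by a Kullback–Leibler divergence of at most $(l/k)\,4\gamma^2/(1-\gamma^2)\le1/16$. The total variation distance is therefore at most $1/2$. It follows that $\mathbb E(\hat h(x_i)-\gamma\sigma_i)^2\ge\gamma^2/2$, and so $R(l,N)\ge7\gamma^2/16$. ∎

#### A.1.2 Proof of Part (i)

For $\mathcal M$ on $\mathscr P\times\{\pm1\}$, define the signed measure $\nu_{\mathcal M}(B)=\mathbb E_{\mathcal M}[y\,x^{\otimes N}(B)]$. Put $\|\nu\|=\sup_{|\psi|\le1}\int\psi\,d\nu$. We claim that for every $f\in\mathscr F$,
$$R(l,N)\ge2\big(\mathbb E_{\mathcal M}[yf(x)-f(x)^2]-l\|\nu_{\mathcal M}\|\big).\tag{5}$$

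Let $\mathcal M^+=\mathcal M$, and let $\mathcal M^-$ be obtained by flipping the label. The two laws of a labelled bag are at total variation distance $\|\nu_{\mathcal M}\|$. We may clip $\hat h$ to $[-1,1]$. With $a(h)=\mathbb E_{\mathcal M}[yh(x)]\in[-1,1]$, the risk of $h$ under $\mathcal M^\pm$ is $1+\mathbb Eh^2\mp2a(h)$. The average of the algorithm's two expected risks is therefore at least
$$1-\big(\mathbb E_+a(\hat h)-\mathbb E_-a(\hat h)\big)\ge1-2l\|\nu_{\mathcal M}\|.$$
Both benchmarks are at most $1+\mathbb Ef^2-2a(f)$, because $\pm f\in\mathscr F$. This proves (5).

Now fix $f$ and $\pi$, and let $\Lambda=\int x^{\otimes N}d\pi(x)$. For $\psi\in L^\infty(\Lambda)$, the function $p_\psi$ is defined $\pi$-almost surely. Consider
$$\Gamma(\psi,\mathcal M)=\mathbb E_{\mathcal M}\big[y(f-p_\psi)(x)-f(x)^2\big].$$
Here $\|\psi\|_\infty\le l$, and $\mathcal M$ ranges over the laws on $\mathscr P\times\{\pm1\}$ whose first marginal is absolutely continuous with respect to $\pi$.

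The function $\Gamma$ is affine in each argument. It is weak-* continuous in $\psi$, because $\nu_{\mathcal M}\ll\Lambda$, and the ball of $L^\infty(\Lambda)$ is weak-* compact. Fan's minimax theorem [28] therefore allows the exchange of minimum and supremum:
$$\min_\psi\ \operatorname*{ess\,sup}_\pi\big(|f-p_\psi|-f^2\big)=\min_\psi\sup_{\mathcal M}\Gamma=\sup_{\mathcal M}\min_\psi\Gamma\le R(l,N)/2.$$
The last step is (5). Thus $\Delta(l,N)\le R(l,N)/2$, and Lemma 1(b) completes the proof. ∎

#### A.1.3 Proof of the Bias Bound for Polynomials

**Lemma 2.** Let $A\ge1$, let $\psi:\mathscr X^N\to[-A,A]$ be measurable, and let $x\in\mathscr P$. Suppose that $|\mathbb Ep_\psi(\hat x_j)|\le1$ for all $j\ge1$. Then for all $n\ge1$,
$$|\mathbb Ep_\psi(\hat x_n)-p_\psi(x)|\le\frac{CN^2\min(N,\log(eA))}{n}.$$

*Proof.* **A polynomial in $1/n$.** If $u_1,\dots,u_n$ are the draws from $x$, then
$$p_\psi(\hat x_n)=n^{-N}\sum_{i_1,\dots,i_N}\psi(u_{i_1},\dots,u_{i_N}).$$
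Group the terms by the partition $\omega$ of $\{1,\dots,N\}$ that records which indices coincide. This gives $\mathbb Ep_\psi(\hat x_n)=q(1/n)$, where
$$q(t)=\sum_\omega a_\omega\,t^{N-|\omega|}\prod_{i=1}^{|\omega|-1}(1-it),\qquad|a_\omega|\le A.$$
The coefficients $a_\omega$ do not depend on $n$. We have $\deg q\le N-1$ and $q(0)=p_\psi(x)$.

**Growth in the complex plane.** A partition with $N-j$ blocks is the set of components of a forest with $j$ edges. So there are at most $(N^2/2)^j/j!$ such partitions, and $|q(t)|\le Ae^{N^2|t|}$ for $t\in\mathbb C$.

Lagrange interpolation at $1,1/2,\dots,1/N$ gives a second bound:
$$|q(t)|\le\sum_{j=1}^N\prod_{i\ne j}\frac{j\,|it-1|}{|i-j|}\le e^{N^2|t|}\sum_{j=1}^N\frac{N^{N-1}}{(j-1)!\,(N-j)!}\le(2e)^Ne^{N^2|t|}.$$
Put $D=\min(2N,\log(eA))$ and $b=8N$. Then $1\le D\le b/4$ and $|q(t)|\le e^{D+b^2|t|}$.

**Derivative bounds.** The function $G(z)=q(z^2)e^{-2b^2z^2}$ is even and entire, and
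$$|G(s+\mathrm iv)|\le e^{D-b^2s^2+3b^2v^2}.$$
Let $S=\sqrt D/b$ and $B=\max(1,\sup_{\mathbb R}|G|)$. On the strip $|v|\le S$ we have $|G|\le e^{4D}$. The three-lines theorem gives $|G(s+\mathrm iv)|\le Be^{4D|v|/S}$ on this strip. Cauchy's estimates on discs of radius $S/(4D)$ then give
$$|G'|\le4eBb\sqrt D,\qquad|G''|\le32eBb^2D\qquad\text{on }\mathbb R.$$

**Bounding $B$.** For real $|s|\ge S$ we have $|G(s)|\le1$. For $0<s<S$, put $s'=\lceil s^{-2}\rceil^{-1/2}$. Then $|G(s')|\le1$ by hypothesis, and
$$0\le s-s'\le s\big(1-(1+s^2)^{-1/2}\big)\le S^3/2.$$
Hence $B\le1+2eBD^2/b^2\le1+eB/8$, and so $B\le2$.

Since $G'(0)=0$, we obtain $|G(n^{-1/2})-q(0)|\le32eb^2D/n$. Finally, $|q(1/n)-G(n^{-1/2})|\le2b^2/n$, because $|q(1/n)|\le1$. ∎

#### A.1.4 Proof of the Bias and Variance Bounds for $f(\hat x_n)$

Throughout A.1.4–A.1.6, put
$$\epsilon=\Delta(l,N)+\frac1{2l}\le\frac34,\qquad\eta=\frac{N^2\min(N,\log(el))}{n}.$$
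Apply (2) to $tf$ and divide by $t$, first with $t=\sqrt\epsilon$ and then with $t=1/32$. For every $f\in\mathscr F$ and every $\pi$, this gives $\psi_f$ and $\psi'_f$ on $\mathscr X^N$ whose polynomials $p_f$ and $p'_f$ satisfy, $\pi$-almost surely,
$$|f-p_f|\le2\sqrt\epsilon,\qquad|\psi_f|\le2l^2,\tag{6}$$
$$|f-p'_f|\le32\epsilon+f^2/32,\qquad|\psi'_f|\le32l.\tag{7}$$

**Lemma 3.** For all $f\in\mathscr F$ and $x\in\mathscr P$,
$$\mathbb E(f(\hat x_n)-f(x))^2\le C(\epsilon+\eta),\tag{8}$$
$$|\mathbb Ef(\hat x_n)-f(x)|\le C(\epsilon+\eta)+f(x)^2/8.\tag{9}$$

*Proof.* Take $\pi=\delta_x/2+\sum_{j\ge1}2^{-j-1}\mathrm{Law}(\hat x_j)$. Then (6) and (7) hold at $x$, and almost surely at every $\hat x_j$. At these points $|p_f|\le3$ and $|p'_f|\le32$.

The function $(p_f-p_f(x))^2/36$ is a polynomial of order $2N$, and Lemma 2 applies to it with $A=l^4$. Hence $\mathbb E(p_f(\hat x_n)-p_f(x))^2\le C\eta$. Together with (6), this gives (8).

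Lemma 2 applied to $p'_f/32$, together with (7), gives
$$|\mathbb Ef(\hat x_n)-f(x)|\le C\eta+64\epsilon+\big(f(x)^2+\mathbb Ef(\hat x_n)^2\big)/32.$$
By (8), $\mathbb Ef(\hat x_n)^2\le2f(x)^2+C(\epsilon+\eta)$. This gives (9). ∎

#### A.1.5 Proof of Part (iii)

Fix $f\in\mathscr F$. The functions $g=(f-f^*)/2$ and $s=(f+f^*)/2$ lie in $\mathscr F$. Let $\hat{\mathcal E}$ be the risk under the law of $(\hat x_n,y)$, and put
$$e(f)=\mathcal E[f]-\mathcal E[f^*]=4\,\mathbb E[g(x)(s(x)-y)],$$
$$\hat e(f)=\hat{\mathcal E}[f]-\hat{\mathcal E}[f^*]=4\,\mathbb E[g(\hat x_n)(s(\hat x_n)-y)].$$
Write $\partial g=g(\hat x_n)-g(x)$, and define $\partial s$ likewise. Then
$$\frac{\hat e(f)-e(f)}4=\mathbb E[\partial g\,(s(x)-y)]+\mathbb E[\partial g\,\partial s]+\mathbb E[g(x)\,\partial s].$$

For the first term, condition on $(x,y)$ and use (9). For the other two, use (8) and $|g\,\partial s|\le g^2/4+(\partial s)^2$. The right side is then at most $C(\epsilon+\eta)+\mathbb Eg^2/2$ in absolute value. By (1), $\mathbb Eg^2\le e(f)/4$. Therefore
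$$e(f)\le2\hat e(f)+C(\epsilon+\eta)\qquad\text{for all }f\in\mathscr F.$$

Ridge regression is least squares on $l$ independent copies of $(\hat x_n,y)$. Lemma 1(a) gives $\mathbb E\hat e(\hat f)\le C\rho(l)$. Since $1/l\le\rho(l)$, part (iii) follows. ∎

#### A.1.6 Proof of Part (ii)

**Reduction to a finite domain.** Let $Q$ attain $J=J(l)$, and apply it to every observation. This replaces $x$ by $Qx$, and changes the risk of each $f\in\mathscr F$ by at most $4/l$. Our estimator will lie in $\mathscr F$. So we may assume that the inputs lie in the set $\mathscr P_0$ of measures on the range $\mathscr X_0$ of $Q$.

Taking $\pi$ finitely supported, (6) and (7) can be arranged on any finite subset of $\mathscr P_0$. The functions $\psi$ on $\mathscr X_0^N$ range over compact cubes. By the finite intersection property, (6) and (7) can therefore be arranged on all of $\mathscr P_0$. Fix such choices; they do not depend on $\mathcal M$.

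**A small net.** Take $n=2lN^3$, so that $\eta\le\epsilon$. There are at most $J^n$ empirical measures of size $n$ on $\mathscr X_0$. Let $\|g\|_*$ be the maximum of $|g|$ over them. By (9),
$$\sup_{\mathscr P_0}|g|\le\tfrac87\big(\|g\|_*+C\epsilon\big)\qquad(g\in\mathscr F).\tag{10}$$

We use the dual Sudakov inequality [29] in the following form. If $v_1,\dots,v_r$ lie in the unit ball of a Hilbert space, then this ball has an $\epsilon$-net for the seminorm $\max_i|\langle\cdot,v_i\rangle|$ with log-cardinality at most $C\epsilon^{-2}\log(2r)$. So $\mathscr F$ has an $\epsilon$-net $\mathscr F_0\subset\mathscr F$ for $\|\cdot\|_*$ with
$$\log|\mathscr F_0|\le Cl^3N^3\log(2J).$$
By (10), applied to half-differences, $\mathscr F_0$ is a $C\epsilon$-net in the supremum norm on $\mathscr P_0$. Hence some $f_0\in\mathscr F_0$ has excess risk $e(f_0)\le C\epsilon$.

**The tournament.** Split the $i$th bag into halves $Z_i,Z'_i$ of size $N$. For $f,f'\in\mathscr F_0$, put $g=(f-f')/2$ and $s=(f+f')/2$, and define
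$$\hat D(f,f')=\frac4L\sum_{i=1}^L\psi'_g(Z_i)\,\big(\psi_s(Z'_i)-y_i\big).$$
Its mean is $4\,\mathbb E[p'_g(p_s-y)]$, while $e(f)-e(f')=4\,\mathbb E[g(s-y)]$. By (6), (7) and (1), these differ by at most
$$16\,\mathbb E|p'_g-g|+8\sqrt\epsilon\,\mathbb E|g|\le C\epsilon+\mathbb Eg^2\le C\epsilon+\frac{e(f)+e(f')}2.$$

Let $W$ be the largest deviation of $\hat D(f,f')$ from its mean, over all pairs. The summands are bounded by $Cl^3$. Hoeffding's maximal inequality and the condition on $L$ give
$$\mathbb EW\le Cl^3\sqrt{\log(2|\mathscr F_0|^2)/L}\le C/l.$$
For all pairs,
$$\tfrac12e(f)-\tfrac32e(f')-C\epsilon-W\le\hat D(f,f')\le\tfrac32e(f)-\tfrac12e(f')+C\epsilon+W.$$

Let $\tilde f$ minimize $\max_{f'}\hat D(f,f')$ over $\mathscr F_0$. The upper bound gives
$$\hat D(\tilde f,f_0)\le\max_{f'}\hat D(f_0,f')\le C\epsilon+W.$$
The lower bound then gives $e(\tilde f)\le C\epsilon+4W$. Take expectations. ∎

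#### A.1.7 Proof of Consequence 1

**Lemma 4.** If $n\ge100\,l^2N^2$, then $R_{\rm ws}(l,N)\ge\beta_n^2/216$.

*Proof.* Fix $f\in\mathscr F$ and $x\in\mathscr P$. Put $v_0=f(x)$ and $v_1=\mathbb Ef(\hat x_n)$, and suppose that $\delta=|v_0-v_1|>0$. Let
$$v_t=(1-t)v_0+tv_1,\qquad w=\max(|v_0|,|v_1|),\qquad a_t=v_{1-t}/w\in[-1,1].$$
For $t\in\{1/3,2/3\}$, define $\mathcal M_t$ as follows. The input is $x$ with probability $1-t$, and a random $\hat x_n$ with probability $t$. The label is $\pm1$, with regression function $a_tf\in\mathscr F$. The mean label $a_tv_t$ is the same for both values of $t$.

Consider a bag drawn from $\hat x_n$. Except with probability $N^2/n$, it uses $N$ distinct indices among the $n$ draws. By exchangeability, we may then take it to be the block $Z$ of the first $N$ draws. The conditional expectations of $f(\hat x_n)-v_1$ given $\lfloor n/N\rfloor$ disjoint blocks are orthogonal and have equal norms. By Bessel's inequality,
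$$\mathbb E\,\big|\mathbb E[f(\hat x_n)|Z]-v_1\big|\le\lfloor n/N\rfloor^{-1/2}.$$

Compare a labelled bag from $\mathcal M_t$ with a bag from $x$ that carries an independent label of mean $a_tv_t$. Their total variation distance is at most $N^2/n+\lfloor n/N\rfloor^{-1/2}\le0.11/l$. Hence the laws of the whole sample under the two values of $t$ are within distance $1/2$.

Both input laws dominate $(\delta_x+\mathrm{Law}(\hat x_n))/3$. So the two excess risks of any $h$ sum to at least
$$\tfrac16(a_{1/3}-a_{2/3})^2(v_0^2+v_1^2)\ge\delta^2/54.$$
The larger of the two expected excess risks is therefore at least $\delta^2/216$. ∎

The implications (e)⇒(a)⇒(b) are immediate, and Lemma 4 gives (b)⇒(c).

**(c)⇒(e).** Let $\psi$ be $f$ evaluated at the empirical measure of the bag. This shows that $\Delta(l,N)\le\beta_N$. Part (iii) with $N=\lfloor n^{1/4}\rfloor$ gives
$$R_{\rm ridge}(l,n)\le C\big(l^{-1/2}+\beta_N+n^{-1/4}\big).$$

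**(c)⇒(d).** Define $\mu_x\in\mathscr H$ by $\langle f,\mu_x\rangle=\mathbb Ef(\hat x_n)$. Then $\|\mu_x\|\le1$ and $\|\mu_x-\Phi(x)\|\le\beta_n$. So $\langle\mu_x,\mu_{x'}\rangle$ is within $2\beta_n$ of $K(x,x')$. It is the set kernel on $n$-tuples whose base kernel is $K$ evaluated at the empirical measures of the two tuples.

**(d)⇒(c).** The signed measure $x^{\otimes j}-\mathbb E\hat x_n^{\otimes j}$ has norm at most $j^2/n$. For a set kernel on $j$-tuples with base kernel $k$, the bracket in (3) is therefore at most $\|k\|_\infty(j^2/n)^2$. If $K$ is uniformly within $\delta$ of such a kernel, then $\limsup\beta_n^2\le4\delta$.

**Proof of (4).** Fix $n$, and let $x$ be uniform on $m$ points. The total variation distance between $x$ and $\hat x_n$ is at least $1-n/m$. The measures $\hat x_n$ and $\hat x'_n$ have disjoint supports with probability at least $1-n^2/m$. As $m\to\infty$, the bracket in (3) tends to $1-2b+b$. Hence $\beta_n^2\ge1-b$ for every $n$, and Lemma 4 applies. ∎

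#### A.1.8 Proof of Consequence 2

The upper bound follows from parts (i) and (iii). For sharpness, put
$$a=\lfloor N/4\rfloor,\qquad D=\min\big(a,\lceil\log(el)/10\rceil\big),\qquad r=\lfloor a/D\rfloor,$$
and define
$$\varphi(v)=\frac1D\sum_{j=1}^D\frac{1-T_j(v)}2.$$

For $v=\cos\theta\in[0,1]$, we have $\varphi(v)=D^{-1}\sum_j\sin^2(j\theta/2)\in[0,1]$. If $D\theta\le\pi$, then $\sin(j\theta/2)\ge j\theta/\pi$. If $D\theta>\pi$, then $\sum_j\cos j\theta\le\pi/(2\theta)<D/2$. Together these give
$$\varphi(1)=0,\qquad\varphi(v)\ge c\min\big(1,D^2(1-v)\big).\tag{11}$$

Let $S$ be the set of values of $a$ independent draws from $x$, and define
$$p(x)=\mathbb E\,\varphi\big((1-x(S))^r\big)\in[0,1].$$
Given $S$, the quantity $(1-x(S))^{rj}$ is the probability that $rj$ further draws avoid $S$. So $p=p_\psi$ has order $2a$, with $|\psi|\le3^D$. It vanishes at the Lebesgue measure $x_0$, and is at least $c$ at Dirac measures.

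The empirical measure of $n$ draws from $x_0$ is almost surely uniform on $n$ points. At all such measures $p$ takes the same value $\kappa$. There we have $|S|\le\min(a,n)$ and $\mathbb E|S|\ge\min(a,n)/2$. Hence $|S|\ge\min(a,n)/4$ with probability at least $1/3$. By (11) and the inequality $1-(1-s)^r\ge\min(1,rs)/2$,
$$\kappa\ge c\min(1,D^2ra/n)\ge c\min\big(1,N^2\min(N,\log(el))/n\big).$$

Let $f=(p-\kappa/2)/\|p-\kappa/2\|_\infty$, where the denominator lies in $[c,1]$. Take $K(x,x')=f(x)f(x')$.

The quantities $\mathbb Ef^2$ and $\mathbb E[yf]$ have unbiased estimators that use $4a\le N$ draws and are bounded by $C9^D$. Minimizing the estimated risk of $wf$ over $|w|\le1$ gives
$$R(l,N)\le C9^D/\sqrt l\le Cl^{-1/4}.$$

Now let $\mathcal M$ be concentrated at $(x_0,-1)$. Since $f(x_0)\le-\kappa/2$, the benchmark is at most $1-\kappa/2$. But $f$ is positive at every observed empirical measure. For every $\lambda\ge0$, ridge regression returns $wf$ with $w\le0$, and this function has risk at least $1$. ∎

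#### A.1.9 Proof of Consequence 3

Here $\mathscr F=\{x\mapsto\sum_jw_j\sqrt{x_j}:|w|\le1\}$.

**Upper bound.** Let $1\le D<N$ and $r=\lfloor N/(D+1)\rfloor\ge N/(4D)$. On $[0,1]$,
$$\sqrt\theta=1-\sum_{k\ge1}c_k(1-\theta)^k,\qquad0<c_k\le k^{-3/2},\qquad\sum_kc_k=1.$$
Write $k=jr+i$ with $0\le i<r$, and put $v=(1-\theta)^r$. We use the identity $v^j=\mathbb ET_{|S_j|}(v)$, where $S_j$ is a sum of $j$ independent signs [30]. Discarding the event $|S_j|>D$ costs at most $\min(1,j/D^2)$. The total error is at most
$$\sum_kk^{-3/2}\min\Big(1,\frac k{rD^2}\Big)\le\frac C{\sqrt{ND}}.$$

What remains is a combination of the powers $(1-\theta)^k$ with $k\le N$, whose coefficients sum to at most $2\cdot3^D$ in absolute value. Each $(1-x_j)^k$ is the probability that the first $k$ draws avoid the letter $j$. Since $\sum_j|w_j|\le\sqrt m$,
$$\Delta(A,N)\le C\sqrt{m/(ND)}\qquad\text{whenever }A\ge2\sqrt m\,3^D.$$

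Apply this with $N'=\lfloor N/2\rfloor$, $A=\lfloor l^{1/12}\rfloor$ and $D=\lceil(\log l)/30\rceil$. For large $C_0$ and $(mN)^{C_0}\le l\le e^N$, we have
$$D<N',\qquad A\ge\max(N,2\sqrt m\,3^D),\qquad l\ge A^{11}N^3\log(2m).$$
Part (ii) gives $R(l,N)\le C\big(1/N+\sqrt{m/(N\log l)}\big)$. The first term is at most the second because $\log l\le N$. Also $R\le1$, by taking $\hat h=0$.

**Lower bound.** We use moment matching with the change of measure of [19]. Let $D=\lceil3\log l\rceil$.

No polynomial of degree $D$ is within $1/8$ of $u^{-1/2}$ on $[1,30D^2]$. Indeed, it would have slope at least $1/12$ in absolute value somewhere in $[1,4]$. Markov's inequality bounds this slope by $\tfrac94D^2/(30D^2-1)<1/12$.

By the Hahn–Banach theorem, there are probability measures $\tau_\pm$ on $[1,30D^2]$ with equal moments up to order $D$ and $\int u^{-1/2}d(\tau_+-\tau_-)\ge1/4$. Let $U_\pm$ have law $u^{-1}\tau_\pm(du)$, with the remaining mass at $0$. Then $\mathbb EU_\pm=1$, the moments of $U_\pm$ agree up to order $D$, and
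$$\mathbb E\sqrt{U_+}-\mathbb E\sqrt{U_-}\ge1/4.$$

For a small universal $c_1$, put $h=c_1\min(1/m,1/(ND))$ and $\delta^2=h(m-1)$. Let $y$ be a uniform sign, and draw independent copies $U_1,\dots,U_{m-1}$ of $U_y$. Set
$$W=h\sum_jU_j,\qquad x=\frac{(hU_1,\dots,hU_{m-1},1)}{1+W}.$$
This defines $\mathcal M$.

Take $f(x)=(m-1)^{-1/2}\sum_{j<m}\sqrt{x_j}$, and put $G=(m-1)^{-1/2}\sum_j\sqrt{hU_j}$. Then $f^2\le G^2\le W$ and $|f-G|\le\sqrt W\min(1,W)\le W$. Since $\mathbb E[yG]\ge\delta/8$ and $\mathbb EW=\delta^2$,
$$\mathbb E[yf-f^2]\ge\delta/8-2\delta^2\ge\delta/16.$$

It remains to bound $\|\nu_{\mathcal M}\|$, which is the total variation distance between the laws of a bag given $y=1$ and $y=-1$. Draw independent Poisson counts with means $12NhU_j$ for the letters $j<m$, and mean $12N$ for the letter $m$. Put the letters in random order and keep the first $N$. This produces a bag from $x$ unless the total is below $N$, which has probability at most $e^{-8N}$.

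The means for $j<m$ are at most $\Lambda=360c_1D$. Expand the Poisson probabilities in powers of the mean. The terms of degree at most $D$ cancel, so the two laws of one count are within $\sum_{k>D}(2\Lambda)^k/k!\le e^{-D}$ of each other. Hence
$$\|\nu_{\mathcal M}\|\le me^{-D}+2e^{-8N}\le(m+2)\,l^{-3}.$$

By (5), $R(l,N)\ge\delta/8-2(m+2)l^{-2}$. Finally,
$$\delta\ge c\min\big(1,\sqrt{m/(N\log l)}\big)\ge c/N,$$
so $R(l,N)\ge\delta/16$ when $C_0$ is large. ∎

#### A.1.10 Proof of Consequence 4

The proofs of Lemmas 3 and 4 use only that $\mathscr F$ is bounded by $1$ and closed under multiplication by numbers in $[-1,1]$.

**Necessity.** Lemma 4 forces $\beta_n\to0$. Suppose that $x_1,\dots,x_d$ are $\gamma$-shattered with levels $r_i$. Draw independent signs $\sigma_i$ with means $r_i$, and let $\mathcal M$ be uniform on the pairs $(x_i,\sigma_i)$.

Some $f\in\mathscr F$ has loss at most $(\sigma_i-r_i)^2-\gamma^2$ at every $x_i$. At a point absent from the sample, any algorithm has expected loss at least $\mathbb E(\sigma_i-r_i)^2$. Hence $R(l,N)\ge\gamma^2-l/d$. If $\mathrm{fat}_\gamma(\mathscr F)=\infty$, it follows that $R(l,N)\ge\gamma^2$ for all $l,N$.

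**Sufficiency.** We have $\Delta(l,N)\le\beta_N$. In (8), let $n\to\infty$ and then $l,N\to\infty$. This shows that
$$V_n=\sup_{f,x}\mathbb E(f(\hat x_n)-f(x))^2\to0.$$
Therefore $|\hat{\mathcal E}[f]-\mathcal E[f]|\le4\sqrt{V_n}\to0$, uniformly in $f$ and $\mathcal M$.

When all fat-shattering dimensions are finite, empirical risks converge to true risks uniformly over $\mathscr F$ and over all sampling laws [26]. Apply this to the law of $(\hat x_n,y)$. Choose a member of the countable subclass that minimizes the empirical risk to within $1/l$. Its expected excess risk tends to zero, uniformly in $\mathcal M$, as $\min(l,n)\to\infty$. ∎
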